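\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Repr}{Repr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

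\begin{document}

\title{A factorization lemma and semiorthogonal decompositions of equivariant derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an algebraic group $G$ acts on a smooth variety and permutes, inside blocks, the members of a full exceptional collection of sheaves. By a theorem of Elagin, the derived category of coherent $G$-sheaves then has a semiorthogonal decomposition into derived categories of twisted representations. We give a short proof, valid for every group and every field. It rests on one lemma: a morphism from an equivariant complex to a sheaf of the collection factors through an equivariant morphism to a sum of sheaves from the same block. No derived $\Hom$ functors, injective resolutions or spectral sequences are needed.
\end{abstract}

\section*{Introduction.}

Consider an action of an algebraic group $G$ on a smooth variety $X$ over a field $\k$. A.\,Elagin \cite{El1} described the category $\D^G(X)=\D^b(\coh^G(X))$ when $\D(X)=\D^b(\coh(X))$ has a full exceptional collection of sheaves compatible with the action. In the simplest case the collection $(\EE_1,\dots,\EE_n)$ consists of equivariant sheaves, and the answer is
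$$\D^G(X)=\langle\EE_1\otimes\D(\Repr(G)),\dots,\EE_n\otimes\D(\Repr(G))\rangle.$$
His main theorem \cite[theorem 2.12]{El1}, which is theorem~\ref{main} below, allows $G$ to permute the sheaves inside blocks. The components are then derived categories of twisted representations of the stabilizers. The purpose of this paper is to give a simpler proof of that theorem.

The proof in \cite{El1} uses the derived functors $R\Hom(\EE,\cdot)$ and $R\Hom(\cdot,\EE)^*$, with values in complexes of twisted representations. They provide adjoints to the embeddings of the components, and they have to be compatible with the ordinary $\Ext$ groups on $X$. Two spectral sequences and Bondal's results on admissible subcategories \cite{Bo} complete the argument.

Later approaches treat more general decompositions. Elagin \cite{El2} uses descent for unbounded derived categories, which requires $G$ to be linearly reductive. E.\,Shinder's concise proof \cite{Sh} concerns finite groups in characteristic zero. The conservative descent of D.\,Bergh and O.\,Schn\"urer \cite{BS} relies on adjoint functors and base change for algebraic stacks. B.\,Antieau and E.\,Elmanto \cite[corollary 3.18]{AE} treat affine groups by descent for stable $\infty$-categories. A.\,Ananyevskiy and A.\,Samokhin \cite[section 2]{AS} study relative equivariant collections by means of derived direct images and internal $\Hom$.

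We do not construct the adjoints or the projection functors at all. Let $\AA_i$ be the abelian category of coherent $G$-sheaves which, as sheaves, are sums of members of the $i$-th block. Lemma~\ref{key} says the following.
\begin{quote}
\emph{Any morphism in $\D(X)$ from an equivariant complex $F$ to a finite sum of sheaves of the $i$-th block factors through a morphism $F\to A$ in $\D^G(X)$ with $A\in\AA_i$.}
\end{quote}
Its proof consists in choosing a subcomplex of a bounded complex. Applied to a cone, the lemma gives full faithfulness of $\D^b(\AA_i)\to\D^G(X)$. It also shows that the cone of a smallest nonzero morphism $F\to A[q]$ has fewer $\Ext$'s to the $i$-th block than $F$ has. This gives semiorthogonality and generation together. Twisted representations are needed only to identify the abelian category $\AA_i$.

Several ingredients are borrowed. The right adjoint of the forgetful functor, and its compatibility with the decomposition of $\D(X)$, are central in \cite{El2}. Lemma~\ref{finite} adapts the usual proof of local finiteness of comodules \cite{Se}. The subcomplex in lemma~\ref{key} is chosen as in the standard comparison of coherent and quasi-coherent derived categories \cite[proposition 3.5]{Hu}. The criterion for full faithfulness is the familiar effaceability argument, cf.\ \cite[3.1.16]{BBD}. All of these are proved below in the form in which we use them.

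Section~\ref{prelim} contains the definitions and two lemmas about sheaves. Section~\ref{general} proves the theorem, first for affine groups. Non-affine groups, which \cite{El1} does not exclude, need one more proposition, and there we quote the affinization theorem. Section~\ref{appl} lists special cases and gives an example.

\section{Preliminaries: twisted sheaves, coinduction and blocks.}
\label{prelim}

The field $\k$ is arbitrary. A variety is a smooth separated $\k$-scheme of finite type; it need not be proper. An algebraic group is a group scheme of finite type over $\k$. We write $a,p\colon G\times X\to X$ for the action and the projection, and use the same letters for subgroups of $G$. Morphisms in $\D^G(X)$ are denoted by $\Hom_G$ and morphisms in $\D(X)$ by $\Hom$. The forgetful functor is omitted from the notation.

Full triangulated subcategories $\TT_1,\dots,\TT_n$ form a semiorthogonal decomposition if they generate the ambient category and $\Hom(\TT_j,\TT_i)=0$ for $j>i$. The left orthogonal of $\TT_1,\dots,\TT_{i-1}$ is then generated by $\TT_i,\dots,\TT_n$.

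Let $U,U'$ be vector bundles on a $\k$-scheme $T$ of finite type, and let $F,F'$ be coherent sheaves on $X$. Flat base change gives
\begin{equation}
\label{kunneth}
\begin{gathered}
p_*(U\boxtimes F)=H^0(T,U)\otimes F,\\
\Hom(U\boxtimes F,U'\boxtimes F')=\Hom(U,U')\otimes\Hom(F,F').
\end{gathered}
\end{equation}

\paragraph{Twisted sheaves and representations.}
We follow the terminology of \cite{El1}. A \emph{cocycle} $(\LL,\alpha)$ on a group $H$ is a line bundle $\LL$ on $H$ with an associative isomorphism $\alpha\colon\LL\boxtimes\LL\to\mu^*\LL$, where $\mu$ is the multiplication. An \emph{$(\LL,\alpha)$-sheaf} on an $H$-variety $X$ is a sheaf $F$ with an isomorphism $\theta\colon\LL\boxtimes F\to a^*F$. It must be associative: on $H\times H\times X$, applying $\theta$ twice gives the same result as applying $\alpha$ and then $\theta$.

The trivial cocycle gives ordinary $H$-sheaves. Coherent $(\LL,\alpha)$-sheaves on a point form the category $\Repr(H,\LL,\alpha)$ of \emph{twisted representations}. Cocycles multiply under tensor product, and the inverse of $(\LL,\alpha)$ is written $(\LL^*,\alpha^*)$.

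\paragraph{Coinduction.}
For a subgroup $H\subset G$, quasi-coherent $H$-sheaves on $X$ are the same as quasi-coherent $G$-sheaves on $G\times^HX$. Restriction from $G$ to $H$ becomes the pullback along the action map $G\times^HX\to X$. Its right adjoint $\Coind_H^G$ is therefore the pushforward. We need only two cases.

First, let $G$ be a finite disjoint union of cosets $Hg_l$, with $g_l\in G(\k)$ and $g_1=e$. Then $G\times^HX$ is a disjoint union of copies of $X$, mapped to $X$ by the $g_l^{-1}$. So, as a sheaf,
\begin{equation}
\label{coind}
\Coind_H^G(B)=\bigoplus\nolimits_l g_l^*B.
\end{equation}
The counit is the projection to the first summand. The components of the unit are the structure isomorphisms $A\to g_l^*A$ of a $G$-sheaf $A$.

Second, let $H$ be trivial. We obtain the right adjoint $C=a_*p^*$ of the forgetful functor on quasi-coherent sheaves. It is left exact and commutes with direct sums and directed unions. The involution $(g,x)\mapsto(g^{-1},gx)$ interchanges $a$ and $p$, so $C(F)\cong p_*a^*F$ as a sheaf, functorially in $F$.

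\paragraph{Invariant blocks.}
The following are the hypotheses of \cite[theorem 2.12]{El1}.

\begin{definition}
\label{inv}
Consider an exceptional collection of sheaves on $X$ divided into $n$ consecutive blocks, the $i$-th block consisting of pairwise orthogonal sheaves $E^{(i)}_1,\dots,E^{(i)}_{k_i}$. We call it \emph{invariant} if $G(\k)$ permutes each block transitively and there are subgroups $H_i\subset G$ such that:
\begin{itemize}
\item $G$ is a finite disjoint union of cosets $H_ig$ with $g\in G(\k)$;
\item $H_i(\k)$ is the stabilizer of $E^{(i)}_1$ in $G(\k)$;
\item $E^{(i)}_1$ underlies an $(\LL_i,\alpha_i)$-sheaf $\EE^{(i)}$ for a cocycle $(\LL_i,\alpha_i)$ on $H_i$.
\end{itemize}
\end{definition}

{\bf Remark.} The last condition only asks for an isomorphism $\theta\colon\LL_i\boxtimes E^{(i)}_1\to a^*E^{(i)}_1$ on $H_i\times X$, which is the definition of an $H_i$-invariant sheaf in \cite{El1}. Indeed, by~(\ref{kunneth}) there is a unique $\alpha_i$ making $\theta$ associative. Applying $\theta$ three times shows that $\alpha_i$ is associative too.

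\medskip
Fix an invariant collection. Let $\BB_i$ be the category of sheaves $\bigoplus_l E^{(i)}_l\otimes V_l$, where the $V_l$ are vector spaces of any dimension. A morphism between such sheaves is just a tuple of linear maps, so $\BB_i$ is closed under kernels and cokernels. Put
$$\AA_i=\{A\in\coh^G(X)\mid\text{the underlying sheaf of $A$ lies in $\BB_i$}\}.$$
This is a full abelian subcategory of $\coh^G(X)$ with exact inclusion. Its objects have finite length in $\AA_i$.

In the next two proofs we drop the index $i$. We write $G=\bigsqcup Hg_l$ with $g_1=e$. By definition~\ref{inv}, the cosets can be numbered so that $E_l\cong g_l^*E_1$.

\begin{lemma}
\label{heart}
The functor $V\mapsto\Coind_{H_i}^G(\EE^{(i)}\otimes V)$ is an equivalence from $\Repr(H_i,\LL_i^*,\alpha_i^*)$ to $\AA_i$.
\end{lemma}

\begin{proof}
Let $\AA'$ be the category of $H$-sheaves which are finite sums of copies of $E_1$. Let $\theta$ be the structure isomorphism of $\EE$. Since $\End E_1=\k$, formula~(\ref{kunneth}) shows that any isomorphism $p^*(E_1\otimes V)\to a^*(E_1\otimes V)$ on $H\times X$ equals $\theta\otimes\rho$ for a unique isomorphism $\rho\colon\LL^*\otimes V\to\O_H\otimes V$. As $\theta$ is associative, $\theta\otimes\rho$ is associative exactly when $\rho$ is. Likewise, a morphism $E_1\otimes V\to E_1\otimes W$ is equivariant exactly when the corresponding map $V\to W$ is. Thus $V\mapsto\EE\otimes V$ is an equivalence onto $\AA'$.

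By~(\ref{coind}), $\Coind_H^G$ sends $\AA'$ to $\AA$. Conversely, take $A=\bigoplus E_l\otimes V_l$ in $\AA$. On $H\times X$ we have $\Hom(p^*E_l,a^*E_1)=0$ for $l\ne1$, again by~(\ref{kunneth}). Hence $\bigoplus_{l\ne1}E_l\otimes V_l$ is an $H$-subsheaf, and the quotient $A_1=E_1\otimes V_1$ lies in $\AA'$. The adjunction gives natural maps
$$A\to\Coind_H^G(A_1),\qquad(\Coind_H^GB)_1\to B\quad(B\in\AA').$$
The first is an isomorphism because its $l$-th component identifies $g_l^*A_1$ with the quotient $E_l\otimes V_l$ of $A$. The second is an isomorphism by~(\ref{coind}).
\end{proof}

\begin{lemma}
\label{finite}
1. If $B\in\BB_i$, then $C(B)\in\BB_i$.

2. A quasi-coherent $G$-sheaf $Q$ is a directed union of coherent $G$-subsheaves. If $Q\in\BB_i$, they can be taken in $\AA_i$.
\end{lemma}

\begin{proof}
1. The restriction of $a^*E_1$ to $Hg_l\times X\cong H\times X$ is $\LL\boxtimes E_l$. So $C(E_1)=\bigoplus_lH^0(H,\LL)\otimes E_l$. The sheaf $a^*E_l$ differs from $a^*E_1$ by a left translation of $G$, so $C(E_l)\cong C(E_1)$ as sheaves. Finally, $C$ commutes with direct sums.

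2. Write $Q$ as a directed union of coherent subsheaves $S$. Let $S^\circ$ be the preimage of $C(S)$ under the unit $Q\to C(Q)$; that is,
$$S^\circ=\ker\bigl(Q\to C(Q/S)\bigr).$$
This is a $G$-subsheaf. Composing with the counit $C(Q/S)\to Q/S$ shows that $S^\circ\subset S$, so $S^\circ$ is coherent. Since $C(Q)=\bigcup C(S)$, we have $Q=\bigcup S^\circ$. If $Q\in\BB_i$, choose all $S$ in $\BB_i$. Then $C(Q/S)\in\BB_i$ by part~1, and hence $S^\circ\in\AA_i$.
\end{proof}

\section{The general theorem.}
\label{general}

\begin{theorem}[Elagin]
\label{main}
Suppose that a variety $X$ with an action of an algebraic group $G$ carries a full exceptional collection of sheaves, invariant in the sense of definition~\ref{inv}. Then the functors
$$\D^b(\Repr(H_i,\LL_i^*,\alpha_i^*))\to\D^G(X),\qquad V\mapsto\Coind_{H_i}^G(\EE^{(i)}\otimes V),$$
are fully faithful, and their essential images $\TT_i$ form a semiorthogonal decomposition
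$$\D^G(X)=\langle\TT_1,\dots,\TT_n\rangle.$$
\end{theorem}

\subsection{Case of affine groups.}
\label{affine}

If $G$ is affine, then $p$ is an affine morphism. Since $a$ is flat, $C\cong p_*a^*$ is exact. In this subsection we assume only that \emph{$C$ is exact}.

\begin{lemma}
\label{key}
Let $F\in\D^G(X)$, and let $B\in\BB_i$ be coherent. Any morphism $F\to B$ in $\D(X)$ is a composition $F\to A\to B$, where $A\in\AA_i$, the first arrow is a morphism in $\D^G(X)$, and the second is a morphism of sheaves.
\end{lemma}

\begin{proof}
Represent the morphism by a chain map $t\colon F\to J$ and a quasi-isomorphism $B\to J$, where $J$ is a bounded complex of coherent sheaves. After truncation we may assume that $J$ is a resolution $J^0\to\dots\to J^m$ of $B$. Then $C(J)$ is a resolution of $C(B)$. By adjunction $t=\varepsilon t'$, where $t'\colon F\to C(J)$ is an equivariant chain map and $\varepsilon$ is the counit.

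Starting from $K^{m+1}=0$, choose coherent $G$-subsheaves $K^r\subset C(J^r)$ for $r=m,\dots,0$ so that
$$t'(F^r)\subset K^r,\qquad d(K^r)=K^{r+1}\cap\ker d.$$
This is possible: the $G$-sheaf $d^{-1}(K^{r+1})$ has both properties, so by lemma~\ref{finite} a large enough coherent $G$-subsheaf of it has them too.

The complex $K$ is a resolution of the coherent $G$-sheaf $M=K^0\cap C(B)$. Thus $t'$ defines a morphism $F\to K\cong M$ in $\D^G(X)$. Its composition with $\varepsilon\colon M\to B$ is the given morphism. By lemma~\ref{finite}, $M\subset A\subset C(B)$ for some $A\in\AA_i$.
\end{proof}

\begin{corollary}
\label{kill}
Let $f\colon F\to A[q]$ be a morphism in $\D^G(X)$ with $A\in\AA_i$. Let $\varphi\colon A\to B$ be a morphism to a coherent sheaf $B\in\BB_i$ such that $\varphi f=0$ in $\D(X)$. Then there is a morphism $u\colon A\to A'$ in $\AA_i$ such that $uf=0$ in $\D^G(X)$ and $\ker u\subset\ker\varphi$.
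\end{corollary}

\begin{proof}
Form a triangle $F[-q]\to A\to F'$ in $\D^G(X)$. In $\D(X)$ the morphism $\varphi$ extends to $F'\to B$. Factor this extension as $F'\to A'\to B$ by lemma~\ref{key}, and let $u$ be the composition $A\to F'\to A'$. Then $uf=0$ and $\varphi$ factors through $u$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
By lemma~\ref{heart}, we may replace the functors of the theorem with the natural functors $\D^b(\AA_i)\to\D^G(X)$.

\emph{Full faithfulness.} It suffices to show that
\begin{equation}
\label{ext}
\Ext^q_{\AA_i}(F,A)\to\Hom_G(F,A[q])
\end{equation}
is bijective for all $F,A\in\AA_i$. This is clear for $q\le0$. For $q>0$, every element of either side is killed by some monomorphism $A\to A'$ in $\AA_i$. On the left, take the first arrow of a Yoneda extension. On the right, apply corollary~\ref{kill} with $\varphi=\mathrm{id}_A$; this is allowed because $\Hom(F,A[q])=0$.

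On each side, the elements killed by a given monomorphism $A\to A'$ form the cokernel of the map induced by $A'\to A'/A$ in degree $q-1$. By induction on $q$, the map~(\ref{ext}) identifies these two cokernels. Hence it is bijective.

\emph{Minimal morphisms.} Let $E^{(i)}=\bigoplus_lE^{(i)}_l$. Suppose that $F\in\D^G(X)$ has a nonzero morphism $f\colon F\to A[q]$ in $\D^G(X)$ with $A\in\AA_i$. Choose $f$ with the least possible $q$, which exists as $F$ is bounded, and then with $A$ of the least length. We claim that
\begin{equation}
\label{inj}
\Hom(A,E^{(i)})\to\Hom(F,E^{(i)}[q]),\quad\varphi\mapsto\varphi f,\quad\text{is injective.}
\end{equation}
Indeed, suppose $\varphi f=0$ and take $u$ from corollary~\ref{kill}. By the choice of $q$ we have $\Hom_G(F,(\coker u)[q-1])=0$. So already the composition $F\to A[q]\to(\im u)[q]$ vanishes, and $f$ factors through $(\ker u)[q]$. By the choice of $A$ we get $\ker u=A$, whence $\varphi=0$.

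\emph{Semiorthogonality.} The source of the map~(\ref{inj}) is nonzero. If $F\in\TT_j$ with $j>i$, its target is zero. So for such $F$ there is no nonzero $f$, which means that $\Hom_G(\TT_j,\TT_i)=0$.

\emph{Generation.} For $F\in\D^G(X)$ put $d_i(F)=\sum_q\dim\Hom(F,E^{(i)}[q])$. Let $F\ne0$. The collection is full, so there is a least $i$ with $d_i(F)\ne0$. In $\D(X)$ the object $F$ is then generated by the blocks $i,\dots,n$, and therefore $d_i(F)$ is finite.

By lemma~\ref{key} there is a nonzero $f\colon F\to A[q]$ with $A\in\AA_i$. Choose it minimal, and let $F'$ be its cone. We have $\Hom(A,E^{(i)}[r])=0$ for $r\ne0$, and $d_j(A)=0$ for $j<i$. So~(\ref{inj}) and the long exact sequence give
$$d_i(F')=d_i(F)-\dim\Hom(A,E^{(i)})<d_i(F),\qquad d_j(F')=0\quad(j<i).$$
By induction on the pair $(n-i,d_i(F))$, ordered lexicographically, $F'$ lies in the subcategory generated by $\TT_1,\dots,\TT_n$. Hence so does $F$.
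\end{proof}

{\bf Remark.} If $X$ is proper, all $d_i(F)$ are finite. Repeating the last step with a fixed $i$, we then obtain a triangle $F''\to F\to T$ with $T\in\TT_i$ and $F''$ left orthogonal to $\TT_i$. So left admissibility of $\TT_i$, which is a step of the proof in \cite{El1}, here comes as a by-product.

\subsection{Case of arbitrary groups.}

It remains to check the assumption of section~\ref{affine} when $G$ is not affine. We use the affinization theorem (\cite[III.3.8]{DG}, \cite[theorem 1]{Br}): \emph{every algebraic group $G$ has a smooth connected normal subgroup $N$ such that $H^0(N,\O_N)=\k$ and $G/N$ is affine.} The point is that $N$ acts trivially on $X$. Statements of this kind are classical, cf.\ \cite{Ma}; in our situation there is a direct argument.

\begin{predl}
Under the hypotheses of theorem~\ref{main}, the functor $C$ is exact.
\end{predl}

\begin{proof}
We first show that the maps $a,p\colon N\times X\to X$ coincide. The group $N$ is geometrically integral and preserves the connected components of $X$. Working on one component at a time, we may assume for this step that $N\times X$ is integral.

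Let $\iota$ be the inversion of $N$. Consider the following property of a sheaf $P$ on $X$:
\begin{equation}
\label{odd}
a^*P\cong M\boxtimes P\ \text{ for a line bundle $M$ on $N$ with }M\otimes\iota^*M\cong\O_N.
\end{equation}
The open subgroup $H_i$ contains $N$. The sheaf $E^{(i)}_1$ satisfies~(\ref{odd}) with $M=\LL_i|_N$, as one sees by pulling back $\alpha_i$ along $g\mapsto(g,g^{-1})$. Since $N$ is normal, all the translates $E^{(i)}_l$ satisfy~(\ref{odd}). Hence so do their determinants. These generate $\Pic X$, because the collection generates $K_0(X)$. Thus every line bundle satisfies~(\ref{odd}).

Write any rational function on $X$ as $s/t$, where $s$ and $t\ne0$ are sections of a line bundle $P$, and take $M$ from~(\ref{odd}). As $a^*t\ne0$, the bundle $M$ has a nonzero section $m$. The product $m\cdot\iota^*m$ is a nonzero function on $N$, hence a nonzero constant. So $M$ is trivial and $a^*P\cong p^*P$. All sections of $p^*P$ come from $X$, so $a^*s$ and $a^*t$ correspond to some $p^*s'$ and $p^*t'$. Restricting to $e\times X$ gives $s'/t'=s/t$. Thus $a^*$ and $p^*$ agree on rational functions, and $a=p$.

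The action of $G$ therefore factors through the affine group $\bar G=G/N$. Let $\bar a,\bar p\colon\bar G\times X\to X$ be the action and the projection, and let $\pi\colon G\times X\to\bar G\times X$ be the quotient map. The unit $\mathrm{id}\to\pi_*\pi^*$ is an isomorphism on quasi-coherent sheaves. Indeed, after the faithfully flat base change along itself $\pi$ becomes a projection with fibre $N$, and $H^0(N,\O_N)=\k$. Hence $C\cong\bar p_*\pi_*\pi^*\bar a^*\cong\bar p_*\bar a^*$ is exact.
\end{proof}

This completes the proof of theorem~\ref{main}.

\section{Applications.}
\label{appl}

\subsection{Special cases.}
The other decomposition theorems of \cite[section 2]{El1} are instances of theorem~\ref{main}. If every sheaf is $G$-invariant, take blocks of size one and $H_i=G$. If the sheaves are moreover equivariant, the cocycles are trivial and we get the decomposition displayed in the introduction.

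Let $G$ be finite, with $\k$ algebraically closed and $|G|$ invertible in $\k$. The categories of twisted representations are then semisimple by Maschke's averaging argument. So the sheaves $\Coind_{H_i}^G(\EE^{(i)}\otimes V)$ with $V$ irreducible form a full exceptional collection in $\D^G(X)$.

\subsection{The projective line.}
The following example shows the induction at work for a non-reductive group. Let $\mathbb G_a$ act on $\mathbb P^1$ by translations. Take the collection $(\O,\O(1))$ and $F=\O(-1)$, so that $d_1(F)=2$. A minimal morphism is the invariant section $\O(-1)\to\O$. Its cone is the skyscraper $\O_\infty$, with $d_1=1$. The next minimal morphism $\O_\infty\to\O[1]$ is the class of the extension
$$0\to\O\to\O(1)\to\O_\infty\to0.$$
Its cone $\O(1)[1]$ lies in $\TT_2$. Thus the mutation of $\O(-1)$ through $\O$ is carried out one composition factor at a time, and the representation $\Hom(\O(-1),\O)$ never has to be formed.

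\end{document}
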